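\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\bb}{\mathsf b}
\newcommand{\rr}{\mathsf r}
\newcommand{\jj}{\mathbf j}

\begin{document}
\title{\bf The prime quotients of the $q$-Onsager algebra\\ and its higher rank analogs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Terwilliger expressed the generating function $\tilde G(t)$ of the $q$-Onsager algebra $\Oq$ in terms of root vectors. He found that in the universal Askey-Wilson algebra,
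\begin{align*}
\tilde G(t)=(\text{a central series})\times(\text{a polynomial}).
\end{align*}
A factorization of this kind is a $q$-analog of the Davies relations. We prove that such a factorization holds in \emph{every} proper prime quotient of $\Oq$. More generally, we prove this for the generalized $q$-Onsager algebra of any untwisted affine type, with $q$ transcendental. It follows that an irreducible module, of any dimension, is either faithful or satisfies Davies relations. We also show that every proper quotient has finite Gelfand-Kirillov dimension, and that every proper primitive quotient is Noetherian. For $\Oq$ we classify the completely prime primitive ideals. The nonzero ones are the kernels of explicit representations by $q$-difference operators in $N$ variables, with $2N+2$ parameters.
\end{abstract}

\section{Introduction}

This paper is about the two-sided ideals of the $q$-Onsager algebra $\Oq$. The algebra has generators $W_0,W_1$, subject to
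\begin{align*}
W_0^3W_1-[3]_qW_0^2W_1W_0+[3]_qW_0W_1W_0^2-W_1W_0^3=(q^2-q^{-2})^2[W_1,W_0]
\end{align*}
and the same relation with $W_0,W_1$ exchanged. It is the case $\g=\mathfrak{sl}_2$ of the generalized $q$-Onsager algebra $\B$ attached to a simple Lie algebra $\g$ \cite{BB,Kolb}, also called a split affine $\imath$quantum group.
\medskip

\noindent In applications one usually meets a quotient of $\Oq$, rather than $\Oq$ itself. The same is true for the Onsager Lie algebra. Davies \cite{Dav} showed that on a finite-dimensional module its standard basis satisfies a linear recurrence, and he used this to explain the Ising form of the spectrum. The corresponding ideals are described in \cite{DR}. Baseilhac and Koizumi \cite{BKz} found similar recurrences, the $q$-Davies relations, on the spin chain modules for $\Oq$. These involve the alternating elements $W_{-k}$, $W_{k+1}$, $G_{k+1}$, $\tilde G_{k+1}$. The study of the resulting quotients is proposed in \cite{Bas}.
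\medskip

\noindent In \cite{T1} Terwilliger conjectured a formula for the alternating elements in terms of the root vectors of Baseilhac and Kolb \cite{BKo}. He proved it in \cite{T2}. It has since been used for PBW bases \cite{Zhu} and for an FRT presentation \cite{BG}. Part of the evidence in \cite{T1} is a calculation in the universal Askey-Wilson algebra. There $\tilde G(t)=\sum\tilde G_nt^n$ turns out to be a central series times a polynomial of degree one. Comparing coefficients gives a $q$-Davies relation.
\medskip

\noindent One would like to know whether this is special to the known examples, or whether all quotients behave this way. We answer this question for prime quotients, in every rank. Assume that $q\in\C$ is transcendental. Our results are as follows.
\begin{enumerate}
\item[(A)] Every proper quotient of $\B$ has finite Gelfand-Kirillov dimension (Theorem \ref{thm:growth}).
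\item[(B)] In every proper prime quotient of $\B$, the K-operator of each finite-dimensional irreducible module for the quantum loop algebra is a central series times a polynomial (Theorem \ref{thm:main}). For $\Oq$ the same holds for the four alternating generating functions (Theorem \ref{thm:alt}).
\item[(C)] Every proper primitive quotient of $\B$ is Noetherian, and $\B$ has the ascending chain condition on prime ideals (Theorem \ref{thm:noeth}).
\item[(D)] The nonzero completely prime primitive ideals of $\Oq$ are in explicit bijection with $\bigsqcup_{N\geq0}\C^{2N+2}$. Every nonzero primitive ideal with nonresonant parameters is on this list (Theorem \ref{thm:class}).
\end{enumerate}
Our main result is (B). In it, central means that the coefficients lie in the extended centroid. For a primitive quotient they are complex numbers.
\medskip

\noindent We mention the closest earlier work. Finite-dimensional irreducible $\Oq$-modules are treated by Ito and Terwilliger \cite{IT}. Rationality of K-operators on finite-dimensional modules is studied by Appel and Vlaar \cite{AV}. For shifted Yangians, Hernandez and Zhang \cite{HZ} show that irreducible modules in category $\mathcal O$ factor through truncations. These results assume a finiteness or highest weight condition on the module, and we assume none. The Lie algebra version of (A) is due to Biswal and Sierra \cite{BS}, and our proof of (A) follows the leading term method of \cite{IS,BS}. We use a description of the K-matrix due to Kolb and Yakimov \cite{KY}. The operators in (D) are of the $\imath$GKLO kind found by Li and Prze\'zdziecki and by Lu, Wang, Weekes; see \cite{ALPV} and the references there. The point of (D) is that there are no other such quotients. As far as we know, (A)--(D) are new already for $\Oq$.
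\medskip

\noindent Here is an outline. Sections 2, 3 fix notation and describe $\B$. Section 4 proves (A). In Sections 5, 6 we construct some elements and generating functions. Section 7 proves (B), (C). In Section 8 we return to $\Oq$ and prove (D). Section 9 indicates what is left open.

\section{Preliminaries}

Algebras are over $\C$, ideals are two-sided, and $q\in\C$ is transcendental over $\mathbb Q$. We write $\mathrm{GKdim}$ for Gelfand-Kirillov dimension \cite{KL}.
\medskip

\noindent A prime algebra $R$ has an \emph{extended centroid} $C$ and a \emph{central closure} $RC\supseteq R$ \cite{Ma}. The ring $C$ is a field, central in $RC$. Let $\mathfrak a$ be a nonzero ideal of $R$. Then each bimodule map $\mathfrak a\to R$ is multiplication by an element of $C$, and $\mathfrak ax\neq0$ for $0\neq x\in RC$. If $R$ is finitely generated and primitive then $C=\C$, because $C$ embeds in the endomorphism ring of a faithful irreducible module.
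\medskip

\noindent Let $\g$ be a simple Lie algebra with set of nodes $I_0$. Let $I=I_0\cup\{0\}$ index the untwisted affine Cartan matrix $(a_{ij})$, with simple roots $\alpha_i$, null root $\delta$, and $(\alpha_i,\alpha_j)=d_ia_{ij}$. Put
\begin{align*}
q_i=q^{d_i},\qquad \kappa_i=(q_i-q_i^{-1})^{-1},\qquad [n]_i=\kappa_i(q_i^n-q_i^{-n}).
\end{align*}
The quantum affine algebra $\widehat U$ has generators $E_i,F_i,K_i^{\pm1}$ $(i\in I)$, with $[E_i,F_j]=\delta_{ij}\kappa_i(K_i-K_i^{-1})$, counit $\varepsilon$, and coproduct
\begin{align*}
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i.
\end{align*}
The quantum loop algebra is $U=\widehat U/(K_\delta-1)$. Both algebras contain $U^+=\langle E_i\rangle$ and $U^-=\langle F_i\rangle$. Both have an automorphism $\omega$ with
\begin{align*}
\omega(F_i)=-K_i^{-1}E_i,\qquad\omega(E_i)=-F_iK_i,\qquad\omega(K_i)=K_i^{-1}.
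\end{align*}
The monomial $x=F_{i_1}\cdots F_{i_n}$ has \emph{weight} $|x|=\alpha_{i_1}+\cdots+\alpha_{i_n}$ and \emph{height} $n$. We also grade $U=\bigoplus U_n$ by \emph{degree}. Here $\deg E_i=1=-\deg F_i$ for $i\in I_0$, and elements of weight $\delta$ have degree $0$.
\medskip

\noindent We recall some notation from \cite[Chapter 1]{Lus}. Give $U^-\otimes U^-$ the product $(x\otimes y)(x'\otimes y')=q^{(|y|,|x'|)}xx'\otimes yy'$. Let $\rr:U^-\to U^-\otimes U^-$ be the homomorphism with $\rr(F_i)=F_i\otimes1+1\otimes F_i$. We write $\rr(x)=\sum x_1\otimes x_2$, and $\sum x_1\otimes x_2\otimes x_3$ for its iterate. The components $F_i\otimes\partial_ix$ and $\partial_i'x\otimes F_i$ of $\rr(x)$ define maps $\partial_i,\partial_i'$. There is a nondegenerate pairing of $U^-$ with $U^+$ such that
\begin{align*}
\langle F_i,E_j\rangle=-\delta_{ij}\kappa_i,\qquad \langle x,yy'\rangle=\sum\langle x_1,y\rangle\langle x_2,y'\rangle.
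\end{align*}

\noindent Let $x^\pm_{i,n}$, $h_{i,k}$ $(i\in I_0$, $n\in\Z$, $k\neq0)$ be the Drinfeld generators of $U$, of degrees $\pm1$, $0$. We use the following facts \cite{Beck,Dam,CP}. In (F2)--(F5) we have $k\geq1$.
\begin{enumerate}
\item[(F1)] The $h_{i,k}$ commute, and $[h_{i,k},x^\pm_{j,n}]=\pm k^{-1}[ka_{ij}]_i\,x^\pm_{j,n+k}$. With $c_{ij}=q^{-(\alpha_i,\alpha_j)}$,
\begin{align*}
x^-_{i,m+1}x^-_{j,n}-c_{ij}x^-_{i,m}x^-_{j,n+1}=c_{ij}x^-_{j,n}x^-_{i,m+1}-x^-_{j,n+1}x^-_{i,m}.
\end{align*}
\item[(F2)] The elements $x=x^-_{i,1-k}$, $y=x^+_{i,-k}K_i$, $h=h_{i,-k}$ lie in $U^-$, and
\begin{align*}
\rr(x)&\in x\otimes1+U^-_{\geq0}\otimes U^-_{<0},\qquad \rr(y)\in1\otimes y+U^-_{>0}\otimes U^-_{\leq0},\\
\rr(h)&\in h\otimes1+1\otimes h+U^-_{>0}\otimes U^-_{<0}.
\end{align*}
\item[(F3)] We have $h_{j,k}\in U^+$ and $\langle h_{i,-k},h_{j,k}\rangle=-k^{-1}[ka_{ij}]_i\kappa_j$. A product of two or more $h_{i,-l}$ is orthogonal to $h_{j,k}$.
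\item[(F4)] Let $V$ be a finite-dimensional irreducible $U$-module, always of type 1. On a highest weight vector $h_{i,\pm k}$ acts as $k^{-1}[k]_i\sum_{a\in S_i}a^{\pm k}$. The $S_i$ are finite multisets in $\C^\times$, and all multisets occur.
\item[(F5)] We have $\omega(x^+_{i,n})=-x^-_{i,-n}K_i$, $\omega(x^-_{i,n})=-K_i^{-1}x^+_{i,-n}$, $\omega(h_{i,\pm k})=-h_{i,\mp k}$.
\end{enumerate}
Fact (F5) follows from Beck's definition of the generators, since $\omega$ commutes with the braid group action \cite[Lemma 7.1]{BaK}.
\medskip

\noindent Finally we describe \emph{reduction at $q=1$}. Let $\mathbb F$ be a field containing $\C$. Choose a valuation ring $\mathbb A$ of $\mathbb F$ that dominates $\mathbb Q[q]_{(q-1)}$. Its residue field $\Bbbk$ has characteristic $0$. Let $\mathfrak n=\mathfrak n_+\oplus t\g[t]$ be the positive part of the affine Lie algebra over $\Bbbk$, graded by height. The $\mathbb A$-subalgebra $U^-_{\mathbb A}\subseteq\mathbb F\otimes U^-$ generated by the $F_i$ has free weight spaces, and $U^-_{\mathbb A}\otimes\Bbbk=U(\mathfrak n)$ \cite[33.1]{Lus}.

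For a subspace $S\subseteq\mathbb F\otimes U^-$ graded by height, let $\overline S$ be the image of $S\cap U^-_{\mathbb A}$ in $U(\mathfrak n)$. Finitely generated torsion-free $\mathbb A$-modules are free, so $S$ and $\overline S$ have the same Hilbert series. If $S$ is a left or right ideal then so is $\overline S$. Beck's root vectors, which include the $h_{i,-k}$, reduce to a basis of $\mathfrak n$. So in any linear order they give a PBW basis for $U^-$. The same applies to $U^+$.

\section{The algebra $\B$}

\begin{definition}\rm
(See \cite{BB,Kolb}.) The \emph{generalized $q$-Onsager algebra} $\B$ is the subalgebra of $\widehat U$ generated by $B_i=F_i+\omega(F_i)$ $(i\in I)$.
\end{definition}

\noindent Note that $\Delta(B_i)=B_i\otimes K_i^{-1}+1\otimes B_i$. By induction on height, for $x\in U^-$ we have
\begin{align}\label{eq:comm}
\omega(F_i)x=q^{(\alpha_i,|x|)}x\,\omega(F_i)-\kappa_i\partial_ix+\kappa_iq^{(\alpha_i,|x|-\alpha_i)}(\partial_i'x)K_i^{-2}.
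\end{align}

\begin{lemma}\label{lem:b} {\rm (See \cite{KY}.)}
There is a linear bijection $\bb:U^-\to\B$ such that $\bb(1)=1$ and
\begin{align}\label{eq:rec}
\bb(F_ix)=B_i\bb(x)+\kappa_i\bb(\partial_ix),\qquad \bb(xF_i)=\bb(x)B_i+\kappa_i\bb(\partial_i'x).
\end{align}
It identifies $U^-$ with $\mathrm{gr}\,\B$, for the filtration by word length in the $B_i$.
\end{lemma}
\begin{proof}
The $F_i$, $K_i^{-2}$, $\omega(F_i)$ generate the subalgebra $U^-\otimes\C[K_i^{-2}]\otimes\omega(U^-)$ of $\widehat U$. Its quotient by the left ideal generated by all $K_i^{-2}$, $\omega(F_i)$ is $U^-$. By \eqref{eq:comm}, $B_i$ acts on this quotient as $x\mapsto F_ix-\kappa_i\partial_ix$. If some monomials in the $F_i$ form a basis for $U^-$, then the same monomials in the $B_i$ form a basis for $\B$ \cite[Proposition 6.2]{Kolb}. Hence $a\mapsto a\cdot1$ is bijective. Let $\bb$ be its inverse. This gives the first equation and the last assertion. The map $x\mapsto xF_j-\kappa_j\partial_j'x$ commutes with each $B_i$ and agrees with $B_j$ on $1$. This gives the second equation.
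\end{proof}

\begin{lemma}\label{lem:coact}
For $x\in U^-$ we have $\Delta(\bb(x))=\sum\bb(x_2)\otimes x_1K^{-1}_{|x_2|}\omega(x_3)$.
\end{lemma}
\begin{proof}
Call the right-hand side $D(x)$. Then $D(F_ix)=D_1+D_2+D_3$, where in $D_s$ the new letter joins $x_s$. Put
\begin{align*}
T=\kappa_i\sum q^{(\alpha_i,|x_1|)}\,\bb(\partial_ix_2)\otimes x_1K^{-1}_{|x_2|+\alpha_i}\omega(x_3).
\end{align*}
We have $(1\otimes F_i)D(x)=D_1$, and $(B_i\otimes K_i^{-1})D(x)=D_2-T$ by \eqref{eq:rec}. Coassociativity gives $\sum\partial_i'x_1\otimes x_2=\sum x_1\otimes\partial_ix_2$. So by \eqref{eq:comm},
\begin{align*}
(1\otimes\omega(F_i))D(x)=D_3-\kappa_iD(\partial_ix)+T.
\end{align*}
Adding, $D(F_ix)=\Delta(B_i)D(x)+\kappa_iD(\partial_ix)$. Compare this with \eqref{eq:rec}.
\end{proof}

\noindent Applying $\varepsilon\otimes1$ we get
\begin{align}\label{eq:exp}
\bb(x)=\sum\varepsilon(\bb(x_2))\,x_1K^{-1}_{|x_2|}\omega(x_3).
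\end{align}
In the triangular decomposition of $U$, the terms of largest total height in \eqref{eq:exp} are $\sum x_1\omega(x_2)$. In particular $\B\to U$ is injective. From now on we view $\B$ inside $U$.

\section{The growth of a proper quotient}

\begin{lemma}\label{lem:lie} {\rm (Compare \cite{BS}.)}
Let $J$ be a nonzero ideal of $U(\mathfrak n)$, graded by height. Then the dimensions of the graded components of $U(\mathfrak n)/J$ grow at most polynomially.
\end{lemma}
\begin{proof}
Passing to the associated graded, we may replace $J$ by a nonzero $\mathfrak n$-stable ideal of $S(\mathfrak n)$, graded by height and by polynomial degree. We may assume $1\notin J$. Pick $0\neq f\in J\cap S^d(\mathfrak n)$. Identify $S^d(\g[t])$ with the $S_d$-invariants of $\g^{\otimes d}[t_1,\ldots,t_d]$. This is a finitely generated module of rank $(\dim\g)^d$ over the ring $\Lambda$ of symmetric polynomials.

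For $x\in\g$, the element $xt^k$ acts as $\sum_st_s^kx^{(s)}$, where $x^{(s)}$ is $\mathrm{ad}\,x$ in factor $s$. By Vandermonde, each $x^{(s)}$ is a combination of these operators $(k\geq1)$ over $\Bbbk(t_1,\ldots,t_d)$. Applying $\mathfrak n_+t^k$ repeatedly, we may assume that $f$ is killed by $\mathfrak n_+t^k$ for all $k\geq1$. Then $f$ is a polynomial times $e_\theta^{\otimes d}$, where $e_\theta$ is a highest root vector. The elements $ht^k$, with $h$ in the Cartan subalgebra, multiply such a vector by power sums. Hence $\Lambda f\subseteq J$.

The $t\g[t]$-module generated by $\Lambda f$ is a $\Lambda$-module inside $J$. It spans $\g^{\otimes d}(t_1,\ldots,t_d)$, so it has full rank. Therefore $pS^d(\g[t])\subseteq J$ for some $0\neq p\in\Lambda$.

Fix a basis $\{x_a\}$ of $\g$ made of weight vectors. Order the variables $x_at^n$ first by the \emph{exponent} $n$ and then by $a$. Order monomials of equal degree lexicographically, starting from the largest variable. Let $t^\mu$ be the lexicographically leading term of $p$, and let $L>2\deg p$. Suppose $n_s-n_{s+1}\geq L$ for $s<d$, and $n_d\geq L$. Then $\prod_sx_{a_s}t^{n_s}$ is the leading monomial of $p\cdot\prod_sx_{a_s}t^{n_s-\mu_s}\in J$.

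So $S(\mathfrak n)/J$ is spanned by monomials with no such divisor. The exponents in such a monomial lie in $d$ intervals of length $L$. At most $(n+1)^{d+dL\dim\g}$ of these monomials have height $n$.
\end{proof}

\begin{theorem}\label{thm:growth}
For each nonzero ideal $J$ of $\B$ we have $\mathrm{GKdim}\,\B/J<\infty$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:b}, $\mathrm{gr}\,J$ is a nonzero graded ideal of $U^-$. Apply Lemma \ref{lem:lie} to its reduction at $q=1$.
\end{proof}

\section{Some elements in $\B$}

In this section we construct elements like those in the Drinfeld presentation of Lu and Wang \cite{LW}; see also \cite{Prz}. We need only a weak form of their relations, and we prove it directly.

By (F1), (F3) the span of $\{h_{i,-k}\}_{i\in I_0}$ has a basis $\{\tilde h_{i,k}\}_{i\in I_0}$ such that
\begin{align}\label{eq:ht}
[\tilde h_{i,k},x^-_{j,n}]=\delta_{ij}x^-_{j,n-k},\qquad\langle\tilde h_{i,k},h_{j,k}\rangle=\delta_{ij}\kappa_j.
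\end{align}
Let $\mathcal H$ be the polynomial algebra on the $\tilde h_{i,k}$ $(k\geq1)$. Give it the coproduct $\rr_0$ for which these generators are primitive.

\begin{definition}\rm
Let $\Gamma=\B\cap U_{\geq0}$. For $i\in I_0$, $k\geq1$, $n\geq0$ put
\begin{align*}
H_{i,k}=\bb(\tilde h_{i,k}),\qquad A_{i,n}=\bb(x^-_{i,-n}),\qquad A_{i,-k}=-\bb(x^+_{i,-k}K_i).
\end{align*}
\end{definition}

\noindent By Lemma \ref{lem:coact} and (F2), (F5), for all $n\in\Z$ we have
\begin{align}\label{eq:A}
\Delta(A_{i,n})\in1\otimes x^-_{i,-n}+\B\otimes U_{\geq0},\qquad A_{i,n}\in x^-_{i,-n}+U_{\geq0}.
\end{align}

\begin{lemma}\label{lem:Gamma}
We have $\Gamma=\bb(\mathcal H)$, and $\Gamma$ is the polynomial algebra on the $H_{i,k}$. Taking the component of degree $0$ is an injective homomorphism on $\Gamma$. For $x\in\mathcal H$ it sends $\bb(x)$ to $\sum\varepsilon(\bb(x_2))\,x_1\omega(x_3)$, computed with $\rr_0$.
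\end{lemma}
\begin{proof}
On $\mathcal H$ we have $\rr\equiv\rr_0$ modulo $U^-_{>0}\otimes U^-_{<0}$, by (F2). So \eqref{eq:exp} gives $\bb(\mathcal H)\subseteq\Gamma$ and the stated formula.

Conversely let $\bb(x')\in\Gamma$, and let $x$ be the part of $x'$ of top height. Then $\sum x_1\omega(x_2)\in U_{\geq0}$, so $\deg x_1\geq\deg x_2$ in each component of $\rr(x)$. The components $x\otimes1$, $1\otimes x$ show that $\deg x=0$. Hence $\deg x_1\geq0$, so $x$ is orthogonal to $U^+_{>0}U^+$. Take a PBW basis for $U^+$ in which the root vectors of positive degree come first. It shows that $U^+_0\subseteq\C[h_{i,k}:k\geq1]+U^+_{>0}U^+$. So in each height, the space of degree $0$ elements orthogonal to $U^+_{>0}U^+$ is no larger than $\mathcal H$. It contains $\mathcal H$, so $x\in\mathcal H$. By induction $x'\in\mathcal H$.

The degree $0$ map is injective, by looking at the terms of top height. Its image is commutative by (F1), (F5). Finally $\mathrm{gr}\,\Gamma=\mathcal H$.
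\end{proof}

\noindent In particular
\begin{align}\label{eq:H}
\bb(h_{i,-k})\in h_{i,-k}-h_{i,k}+\C+U_{>0}.
\end{align}
For a word $\jj=(j_1,\ldots,j_s)$ in $I_0$, define a left $\Gamma$-linear map
\begin{align*}
\Phi_\jj:\Gamma[w_1^{\pm1},\ldots,w_s^{\pm1}]\to\B,\qquad w_1^{n_1}\cdots w_s^{n_s}\mapsto A_{j_1,n_1}\cdots A_{j_s,n_s}.
\end{align*}

\begin{lemma}\label{lem:rel}
The following hold.
\begin{enumerate}
\item[\rm (i)] $[H_{i,k},A_{j,n}]=\delta_{ij}(A_{j,n+k}-A_{j,n-k})$.
\item[\rm (ii)] Put $\ell_{ij}(w_1,w_2)=(w_1+w_2)(w_1w_2-1)(w_2-c_{ij}w_1)$. Then for all $F$,
\begin{align*}
\Phi_{(i,j)}\bigl(\ell_{ij}F(w_1,w_2)\bigr)=-\Phi_{(j,i)}\bigl(\ell_{ji}F(w_2,w_1)\bigr).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:rec}, $\bb$ preserves the parity of the degree. So $\Gamma$ is even and each $A_{j,n}$ is odd.

(i) By \eqref{eq:A}, \eqref{eq:H}, (F1) the difference of the two sides lies in $U_{\geq0}$, and hence in $\Gamma$. It is odd, so it is zero.

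(ii) The element
\begin{align*}
\gamma_{m,n}=A_{i,m}A_{j,n+1}-c_{ij}A_{i,m+1}A_{j,n}+A_{j,n}A_{i,m+1}-c_{ij}A_{j,n+1}A_{i,m}
\end{align*}
is even and lies in $U_{\geq-2}$. Its component of degree $-2$ vanishes by (F1). So $\gamma_{m,n}\in\Gamma$, and it commutes with $\sum_lH_{l,1}$. By (i) this gives $\gamma_{m+1,n}-\gamma_{m-1,n}+\gamma_{m,n+1}-\gamma_{m,n-1}=0$, which is the assertion.
\end{proof}

\noindent By (i), for $\gamma\in\Gamma$ we have $\Phi_\jj(F)\gamma=\Phi_\jj(F\tau_\jj(\gamma))$. Here $\tau_\jj$ is the homomorphism with
\begin{align}\label{eq:tau}
\tau_\jj(H_{i,k})=H_{i,k}-\sum_{m:\,j_m=i}(w_m^k-w_m^{-k}).
\end{align}

\begin{lemma}\label{lem:gen}
The images of the maps $\Phi_\jj$ span $\B$.
\end{lemma}
\begin{proof}
They span a subalgebra $\B'$, which contains $B_j=A_{j,0}$ for $j\in I_0$. We must show that $B_0\in\B'$.

For $\beta$ in the root lattice of $\g$, let $N_\beta$ be the space of $x\in U^-$ of weight $\delta-\beta$ with $\partial_jx=0$ for all $j\in I_0$. This is the orthogonal complement of $\sum_{j\in I_0}E_jU^+$ in that weight. So $\dim N_\beta=\dim\g_\beta$ by the PBW theorem. By (F2), $N_0$ is spanned by the $h_{i,-1}$, and $N_{\alpha_i}$ by $x^+_{i,-1}K_i$.

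For $j\in I_0$ and $x\in N_\beta$ put $e=(\alpha_j,|x|)$ and $f_jx=F_jx-q^{-e}xF_j$. The maps $f_j,\partial_j'$ preserve $\bigoplus N_\beta$, and $[\partial_j',f_j]x=(q^e-q^{-e})x$. So they define an action of $U_{q_j}(\mathfrak{sl}_2)$. By \eqref{eq:rec},
\begin{align}\label{eq:step}
B_j\bb(x)-q^{-e}\bb(x)B_j=\bb(f_jx)+\kappa_jq^{-e}\bb(\partial_j'x).
\end{align}
Let $\beta$ be a positive root of $\g$ that is not simple. Choose $j$ such that $\beta-\alpha_j$ is a root. The $\alpha_j$-string through $\beta$ has one-dimensional weight spaces, so it is an irreducible module. Thus $\partial_j'N_{\beta-\alpha_j}=N_\beta$. By \eqref{eq:step} and induction on the height of $\beta$, we get $\bb(N_\beta)\subseteq\B'$. For the highest root, $N_\beta=\C F_0$.
\end{proof}

\begin{lemma}\label{lem:res}
The ideals of finite codimension in $\B$ have intersection zero.
\end{lemma}
\begin{proof}
By \eqref{eq:H} and (F4), on a highest weight vector $\bb(h_{i,-k})$ acts as a fixed constant plus $k^{-1}[k]_i\sum_{a\in S_i}(a^{-k}-a^k)$. For any finite set of pairs $(i,k)$, these sums form an additive monoid that spans the ambient space. Such a monoid is Zariski dense. So the intersection meets $\Gamma$ in zero. Since $\mathrm{GKdim}\,\Gamma=\infty$, the intersection is zero by Theorem \ref{thm:growth}.
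\end{proof}

\section{Some generating functions}

In this section we fix a finite-dimensional irreducible $U$-module $V$. Grade it by degree, $V=\bigoplus_{n\geq0}V_n$, so that $V_0=\C v$ is the lowest weight space. Let $v^*\in V_0^*$ be dual to $v$. We introduce an indeterminate $z$, and let $E_0,F_0$ act on $V[z^{\pm1}]$ as $zE_0,z^{-1}F_0$. Then $x^\pm_{i,n}$ acts as $z^nx^\pm_{i,n}$.

\begin{definition}\rm
Let $\Xi=\sum b\otimes b^*$, summed over dual weight bases of $U^-,U^+$. The \emph{K-operator} $K_V(z)\in(\B\otimes\mathrm{End}\,V)[[z]]$ is the image of $(\bb\otimes1)\Xi$.
\end{definition}

\noindent By \cite{KY}, $(\bb\otimes1)\Xi$ is the tensor quasi K-matrix of Bao and Wang \cite{BW}. We recall its main property.

\begin{lemma}\label{lem:int}
For $a\in\B$ we have $\Delta(a)\,K_V(z)=K_V(z)\,(1\otimes\omega^{-1})\Delta(a)$.
\end{lemma}
\begin{proof}
By \cite[Theorem 4.1.2]{Lus}, $[1\otimes F_i,\Xi]=\Xi(F_i\otimes K_i)-(F_i\otimes K_i^{-1})\Xi$. By duality, $\kappa_i(\partial_i\otimes1)\Xi=-(1\otimes E_i)\Xi$ and $\kappa_i(\partial_i'\otimes1)\Xi=-\Xi(1\otimes E_i)$. Apply $\bb\otimes1$ to the first equation and use \eqref{eq:rec}. Since $\omega^{-1}(B_i)=F_i-E_iK_i$, this gives the result for $a=B_i$.
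\end{proof}

\noindent For $\lambda\in V^*$ and $u\in V$, let $K(\lambda,u)\in\B[[z]]$ be the corresponding entry of $K_V(z)$. Define scalars $c_{i,k}$ $(k\geq1)$ by $h_{i,k}v=\kappa_ic_{i,k}v$ in $V$, and put $\rho_i(z)=\exp\sum_kc_{i,k}z^k$. By (F4) applied to the twist of $V$ by $\omega$, each $\rho_i(z)$ is a product of factors $(1-q_iaz)/(1-q_i^{-1}az)$. All such products occur. Define $c_{i,-k}$ by the expansion $\log(\rho_i(z)/\rho_i(\infty))=\sum_kc_{i,-k}z^{-k}$ at infinity.

\begin{definition}\rm
Put
\begin{align*}
g=\exp\sum_{i,k}c_{i,k}H_{i,k}z^k,\qquad g_\infty=\exp\Bigl(-\sum_{i,k}c_{i,-k}H_{i,k}z^{-k}\Bigr).
\end{align*}
Let $\mathbf g=(g,g_\infty)\in\B((z))\times\B((z^{-1}))$. We embed $\B[z^{\pm1}]$ diagonally in this product.
\end{definition}

\noindent By \eqref{eq:tau},
\begin{align}\label{eq:conj}
\mathbf g^{-1}\Phi_\jj(F)\,\mathbf g=\Phi_\jj(S_\jj F),\qquad S_\jj=\prod_m\frac{\rho_{j_m}(zw_m^{-1})}{\rho_{j_m}(zw_m)}.
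\end{align}
Here $S_\jj$ is expanded at $z=0$ in the first component, and at $z=\infty$ in the second. Its denominator is a product of factors $1-czw_m^{\pm1}$ with $c\in\C^\times$.

\begin{lemma}\label{lem:corner}
Put $\xi=\exp\sum c_{i,k}\tilde h_{i,k}z^k$. Then $K(v^*,v)=\bb(\xi)$, and this equals $g$ times a series in $1+z\C[[z]]$.
\end{lemma}
\begin{proof}
Write $\Xi(\lambda,u)\in U^-[[z]]$ for the entries of $\Xi$, and put $\xi'=\Xi(v^*,v)$. We have $\rr(\xi')=\sum_u\Xi(v^*,u)\otimes\Xi(u^*,v)$, over dual graded bases. The first factor has positive degree unless $u=v$. So the coefficients of $\xi'$ lie in $\mathcal H$, as in the proof of Lemma \ref{lem:Gamma}, and $\rr_0(\xi')=\xi'\otimes\xi'$. Thus $\log\xi'$ is linear in the $\tilde h_{i,k}$. Pairing $\xi'$ with $h_{j,k}$ and using (F3), \eqref{eq:ht} we get $\xi'=\xi$.

By Lemma \ref{lem:Gamma}, the degree $0$ components of $\bb(\xi)$ and $g$ both equal $\xi\,\omega(\xi)$, up to scalar series with constant term $1$. The degree $0$ map is injective.
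\end{proof}

\noindent From now on we divide $K_V(z)$ by this scalar series, so that $K(v^*,v)=g$.

\begin{lemma}\label{lem:entries}
There is $0\neq p\in\C[z]$ such that $pK(\lambda,u)\in\B[z^{\pm1}]\,g\,\B[z^{\pm1}]$ for all $\lambda,u$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the $\C(z)$-span of $\B g\B$ in $\B((z))$. For $\lambda\in V_a^*$ and $u\in V_b$, call $a+b$ the \emph{level} of $K(\lambda,u)$. We show by induction on the level that all entries lie in $\mathcal N$. This is clear at level $0$.

Assume it up to level $m$, and let $K(\lambda,u)$ have level $m$. Take the $(\lambda,u)$-entry in Lemma \ref{lem:int} for $A_{i,n}$. By \eqref{eq:A} and (F5),
\begin{align*}
z^{-n}K(\lambda x^-_{i,-n},u)\equiv-z^nK(\lambda,x^+_{i,n}K_iu)\pmod{\mathcal N}\qquad(n\in\Z).
\end{align*}
By (F1), the operators $x^\pm_{i,n}$ on $V$ satisfy a linear recurrence in $n$ with characteristic roots in $\C^\times$. So the left-hand side satisfies a recurrence with roots in $z^{-1}\C^\times$, and the right-hand side one with roots in $z\C^\times$. These recurrences are coprime over $\C(z)$. Hence each side lies in $\mathcal N$.

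Since $V$ is irreducible, $V_{b+1}=\sum x^+_{i,n}V_b$ and $V^*_{a+1}=\sum V_a^*x^-_{i,n}$. This completes the induction.
\end{proof}

\begin{proposition}\label{prop:fg}
With $p$ as above, there exist $a_1,\ldots,a_s\in\B$ such that
\begin{align*}
p\,\B\,\mathbf g\subseteq\sum_la_l\,\mathbf g\,\B[z^{\pm1}].
\end{align*}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:int} for the $B_i$, the right $\B[z^{\pm1}]$-span of the entries of $K_V(z)$ is closed under left multiplication by $\B$. So by Lemma \ref{lem:entries} there are $a_1,\ldots,a_s$ such that each $a\in\B$ satisfies
\begin{align}\label{eq:fg}
p\,g^{-1}ag=\sum_l(g^{-1}a_lg)\,b_l
\end{align}
for some $b_l\in\B[z^{\pm1}]$. We must show that \eqref{eq:fg} also holds for $g_\infty$. By Lemma \ref{lem:res} we may work in a finite-dimensional quotient $R$. There $\mathrm{ad}\,H_{j,1}$ satisfies a polynomial equation. So by Lemma \ref{lem:rel}(i), each $\Phi_\jj$ kills an ideal of finite codimension in $\C[w_1^{\pm1},w_2^{\pm1},\ldots]$. By \eqref{eq:conj} and Lemma \ref{lem:gen}, for $a\in R$ the series $g^{-1}ag$ and $g_\infty^{-1}ag_\infty$ are expansions of the same element of $R\otimes\C(z)$. So \eqref{eq:fg} is an identity of rational functions.
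\end{proof}

\section{The Davies relations}

Fix an ideal $J$ with $0\neq J\neq\B$, and put $R=\B/J$. Let $J_\jj$ be the largest ideal of $\Gamma[w_1^{\pm1},\ldots,w_s^{\pm1}]$ that $\Phi_\jj$ maps into $J$. It contains $J\cap\Gamma$ and $\tau_\jj(J\cap\Gamma)$.

By Theorem \ref{thm:growth} we can choose a prime $\p\supseteq J\cap\Gamma$ of $\Gamma$ such that $\Gamma/\p$ has maximal transcendence degree $d<\infty$. A proper prime quotient of a domain of finite transcendence degree has smaller transcendence degree. So $\p$ is minimal over $J\cap\Gamma$.

\begin{lemma}\label{lem:integral}
For each word $\jj$, the localization $E_\jj=(\Gamma[w_1^{\pm1},\ldots,w_s^{\pm1}]/J_\jj)_\p$ is integral over $\Gamma_\p$.
\end{lemma}
\begin{proof}
We first show that $J_{(j)}$ contains an element $\sigma_j(w)$ that is nonzero modulo $\p$. Suppose not. Then the prime $\mathfrak q=\tau_{(j)}^{-1}(\p[w^{\pm1}])$ contains $J\cap\Gamma$. Setting $w=a\in\C^\times$ turns $\tau_{(j)}$ into an automorphism $\tau_a$ of $\Gamma$, and $\mathfrak q\subseteq\tau_a^{-1}\p$. By the maximality of $d$, equality holds for all $a$. As $\tau_1$ is the identity, $\p$ is stable under every $\tau_a$.

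So $\p\cap\C[H_{j,1},\ldots,H_{j,d+1}]$ is stable under translation by the vectors $(a^k-a^{-k})_{k\leq d+1}$. These span $\C^{d+1}$, so they generate a Zariski dense subgroup. Hence that intersection is zero. This contradicts the definition of $d$.

Now let $\mathfrak Q$ be a prime of $E_\jj$. It lies over $\p$, by minimality. We claim that modulo $\mathfrak Q$, each $w_m$ is algebraic over $\Gamma/\p$. Otherwise take the first $m$ for which this fails. By Lemma \ref{lem:rel}(ii) we can move the $m$th factor to the front, at the cost of the polynomials $\ell_{ij}$. Hence
\begin{align*}
\sigma_{j_m}(w_m)\prod_{l<m}\ell_{j_lj_m}(w_l,w_m)\in J_\jj.
\end{align*}
No factor lies in $\mathfrak Q$, because $w_m$ is transcendental and the earlier $w_l$ are algebraic. This proves the claim.

Thus $E_\jj/\p E_\jj$ is finite-dimensional over the residue field of $\p$. The ideal $\p E_\jj$ lies in every prime, so it is nil. Integrality follows.
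\end{proof}

\begin{lemma}\label{lem:den}
For $V$ as in Section 6, there is $\gamma\in\Gamma[z]$, nonzero in $R[z]$, such that $\gamma\,\mathbf g^{-1}R\,\mathbf g\subseteq R[z^{\pm1}]$.
\end{lemma}
\begin{proof}
Let $\theta=cw_m^{\pm1}$. By Lemma \ref{lem:integral}, in $E_\jj$ it is a root of a monic polynomial $\chi$ over $\Gamma_\p$. Then $1-\theta z$ divides $z^{\deg\chi}\chi(z^{-1})$ in $E_\jj[z]$. Multiply these polynomials together and clear denominators. We get $\gamma_\jj\in\Gamma[z]$ with $\gamma_\jj(0)\notin\p$, which modulo $J_\jj$ is a multiple of the denominator of $S_\jj$. By \eqref{eq:conj}, $\gamma_\jj\,\mathbf g^{-1}\Phi_\jj(F)\,\mathbf g\in R[z]$ for all $F$.

By Lemma \ref{lem:gen}, the elements $a_l$ of Proposition \ref{prop:fg} involve finitely many words $\jj$. Take $\gamma=p\prod\gamma_\jj$, over those words. It is nonzero modulo $\p$.
\end{proof}

\noindent We come to the main result. The remaining task is to replace $\gamma\mathbf g^{-1}$ by a central series.

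\begin{theorem}\label{thm:main}
Let $P$ be a nonzero prime ideal of $\B$. Put $R=\B/P$, with extended centroid $C$. Let $V$ be a finite-dimensional irreducible $U$-module. Then the following hold over $RC$.
\begin{enumerate}
\item[\rm (i)] There exist $f\in1+zC[[z]]$ and $f_\infty\in C((z^{-1}))$ such that $fg$ and $f_\infty g_\infty$ are the same polynomial in $z$.
\item[\rm (ii)] There exists $Z(z)\in1+zC[[z]]$ such that $K_V(z)$ is $Z(z)$ times a polynomial in $z$ with coefficients in $RC\otimes\mathrm{End}\,V$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $\mathcal F$ be the set of $\mathbf F=(F,F_\infty)\in R((z))\times R((z^{-1}))$ such that $\mathbf FR\,\mathbf g\subseteq R[z^{\pm1}]$. This is an $R[z^{\pm1}]$-bimodule, and it is nonzero by Lemma \ref{lem:den}.

For $0\neq\mathbf F\in\mathcal F$, the element $Fg=F_\infty g_\infty$ is a nonzero Laurent polynomial. Its lowest exponent is $\mathrm{ord}\,F$, and its highest is $\deg F_\infty$. So $\deg F_\infty-\mathrm{ord}\,F\geq0$. Let $N$ be the least value of this difference, and put
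\begin{align*}
\mathcal F_N=\{\mathbf F\in\mathcal F:\ \mathrm{ord}\,F\geq0,\ \deg F_\infty\leq N\}.
\end{align*}
This is a nonzero $R$-bimodule. By the minimality of $N$, the bimodule map $\mathbf F\mapsto F(0)$ is injective on $\mathcal F_N$. Its image is a nonzero ideal $\mathfrak a$.

Each coefficient of $F$ or $F_\infty$, as a function of $F(0)$, is therefore a bimodule map $\mathfrak a\to R$. So it is multiplication by an element of $C$. This gives $f,f_\infty$ such that $\mathbf F=F(0)\,(f,f_\infty)$ for all $\mathbf F\in\mathcal F_N$. Now $\mathfrak a$ kills every coefficient of $fg-f_\infty g_\infty$. Hence $fg=f_\infty g_\infty$, and this is a polynomial of degree at most $N$.

(ii) Since $f$ is central, Lemma \ref{lem:entries} shows that $pfK_V(z)$ is a Laurent polynomial. We may assume $p(0)=1$. Take $Z=(pf)^{-1}$.
\end{proof}

\begin{theorem}\label{thm:noeth}
In the setting of Theorem \ref{thm:main}, the algebra $RC$ is Noetherian and $R$ is Goldie. A chain of primes containing $P$ has length at most $\mathrm{GKdim}\,R$. In particular, every proper primitive quotient of $\B$ is Noetherian.
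\end{theorem}
\begin{proof}
Fix $i\in I_0$. Take $V$ with $\rho_i=(1-q_iz)/(1-q_i^{-1}z)$ and $\rho_j=1$ for $j\neq i$. In Lemma \ref{lem:corner} we then have
\begin{align*}
\xi=\sum_k\xi_kz^k=\exp\sum_kk^{-1}(q_i^{-k}-q_i^k)\,\tilde h_{i,k}z^k.
\end{align*}
Write $\mathrm{gr}\,RC=(C\otimes U^-)/S$. By Theorem \ref{thm:main}(i), the $\bb(\xi_k)$ span a finite-dimensional $C$-subspace of $RC$. So $\xi_k\in S$ for large $k$.

Reduce at $q=1$, with $\mathbb F=C$. The element $\xi_k/(q-1)$ reduces to a nonzero element of $\mathfrak n$. So $\overline S\cap\mathfrak n$ is a nonzero ideal of $\mathfrak n$. It has finite codimension, by the case $d=1$ of the proof of Lemma \ref{lem:lie}. Hence $U(\mathfrak n)/\overline S$ is Noetherian. Reduction preserves Hilbert series, so ascending chains of graded one-sided ideals above $S$ stabilize. Thus $RC$ is Noetherian.

The subring $R$ inherits the chain conditions on annihilators, and it has finite Gelfand-Kirillov dimension. So $R$ is Goldie by the Irving-Small theorem \cite[Chapter 4]{KL}. Each nonzero ideal of $R$ then contains a regular element, and factoring it out lowers the dimension by at least one \cite[Proposition 3.15]{KL}. This bounds the chains.
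\end{proof}

\begin{corollary}\label{cor:dich}
For an irreducible $\B$-module $M$, these conditions are equivalent:
\begin{enumerate}
\item[\rm (i)] $M$ is not faithful;
\item[\rm (ii)] the image of $\B$ in $\mathrm{End}\,M$ has finite Gelfand-Kirillov dimension;
\item[\rm (iii)] for every $V$, the series $K_V(z)$ acts on $M\otimes V$ as a scalar series times a polynomial;
\item[\rm (iv)] this holds for one $V$ with $\dim V>1$.
\end{enumerate}
Faithful irreducible $\B$-modules exist.
\end{corollary}
\begin{proof}
Conditions (i), (ii) are equivalent by Theorem \ref{thm:growth} and Lemma \ref{lem:Gamma}. Theorem \ref{thm:main} gives (i)$\Rightarrow$(iii), and (iii)$\Rightarrow$(iv) is clear. If $\dim V>1$ then $g\neq1$, and its coefficients have unbounded degree in the $H_{i,k}$. Under (iv) their images span a finite-dimensional space. So (i) holds.

For the last assertion, take a character $\chi$ of $\Gamma$ whose values on the $H_{i,k}$ are algebraically independent over $\mathbb Q(q)$. By the PBW theorem, $\B$ is a free right $\Gamma$-module. So $\B\otimes_\Gamma\chi$ has an irreducible quotient. Suppose that $0\neq a\in\B$ kills it. The ideal $\B a\B$ is defined over a finitely generated extension $\mathbb E$ of $\mathbb Q(q)$. By Theorem \ref{thm:growth}, the $\chi(H_{i,k})$ have finite transcendence degree over $\mathbb E$. This is a contradiction.
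\end{proof}

\section{The $q$-Onsager algebra $\Oq$}

We now take $\g=\mathfrak{sl}_2$, and use the root vectors of \cite{BKo} in the notation of \cite{T1}. Put $A_n=B_{n\delta+\alpha_1}$ for $n\in\Z$, so that $A_0=W_1$ and $A_{-1}=W_0$. Put $X(z)=z+z^{-1}$ and
\begin{align*}
\Theta(z)=1+\frac{1}{q^{-2}-1}\sum_{n\geq1}B_{n\delta}z^n,\qquad \mathsf g(z)=\tilde G_0^{-1}\,\tilde G\Bigl(\frac{q+q^{-1}}{X(z)}\Bigr).
\end{align*}
The formula of \cite{T1,T2} reads $\Theta(z)\,\mathsf g(qz)\,\mathsf g(q^{-1}z)=1$. In this section $\Gamma$ denotes the algebra generated by the $B_{n\delta}$, and $\Phi$ is formed from the $A_n$.

By \cite[Section 2]{LW}, the following are defining relations for $\Oq$. We have written them in terms of $\mathsf g$ and $\Phi$, and CT means constant term.
\begin{enumerate}
\item[(R1)] The coefficients of $\Theta(z)$ commute.
\item[(R2)] $\displaystyle\mathsf g(z)^{-1}\Phi(F)\,\mathsf g(z)=\Phi\Bigl(\frac{X(z)-X(q^{-1}w)}{X(z)-X(qw)}\,F\Bigr)$ for all $F(w)$.
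\item[(R3)] For all symmetric $F(w_1,w_2)$,
\begin{align*}
\Phi\bigl((w_2-q^{-2}w_1)F\bigr)=(1-q^{-2})\,\mathrm{CT}\bigl[(z^{-1}-z)\Theta(z)F(z,z^{-1})\bigr].
\end{align*}
\end{enumerate}

\begin{theorem}\label{thm:alt}
Let $R$ be a proper prime quotient of $\Oq$, with extended centroid $C$. There exists $Z(t)\in1+tC[[t]]$ such that each of $\tilde G(t)$, $G(t)$, $W^+(t)$, $W^-(t)$ is $Z(t)$ times a polynomial over $RC$.
\end{theorem}
\begin{proof}
Identify $\Oq$ with $\B$ by $W_i=\lambda B_i$, where $\lambda^2=q(q-q^{-1})^2$. With Beck's sign taken to be $1$, we have $x^+_{1,-1}K_1=-F_0$ and $h_{1,-1}=F_1F_0-q^2F_0F_1$. So $A_{1,-1}=B_0$ and
\begin{align*}
H_{1,1}=-\frac{qB_\delta}{(q-q^{-1})(q^2-q^{-2})}.
\end{align*}
Lemma \ref{lem:rel}(i) for $k=1$ is now the recursion that defines the real root vectors. Hence $A_n=\lambda A_{1,n}$.

Take $V$ with $\rho_1=(1-qz)/(1-q^{-1}z)$. By \eqref{eq:conj} and (R2), conjugation by $g$ agrees with conjugation by $\mathsf g$. So these series differ by a central factor. Also $g_\infty(z)=g(z^{-1})$.

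Let $\Pi(z)$ be the polynomial in Theorem \ref{thm:main}(i), and let $m>\deg\Pi$. Then $z^{-m}\Pi(z)+z^m\Pi(z^{-1})$ is a monic polynomial of degree $m$ in $X(z)$. It equals $\mathsf g(z)$ times an element of $C((z))$. Dividing by $X(z)^m$ gives the result for $\tilde G(t)$. By \cite[Section 7]{T1}, the other three series lie in $(1-t^2)^{-1}\Oq[t]\,\tilde G(t)\,\Oq[t]$. Absorb $(1-t^2)^{-1}$ into $Z(t)$.
\end{proof}

\noindent Let $P$ be a nonzero primitive ideal of $\Oq$. Put $R=\Oq/P$, and let $\Gamma_R$ be the image of $\Gamma$. By Theorem \ref{thm:alt} there is $f\in\C((z))$ such that $\pi(z)=f(z)\mathsf g(z)$ is a monic polynomial in $X(z)$ over $R$. Choose $f$ so that its degree $N$ is minimal. Then $f$ is unique, and the coefficients of $\pi$ generate $\Gamma_R$. Define
\begin{align}\label{eq:D}
D(z)=(z-z^{-1})^2\,\Theta(z)\,\pi(qz)\,\pi(q^{-1}z)=(z-z^{-1})^2f(qz)f(q^{-1}z).
\end{align}

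\begin{lemma}\label{lem:D}
In $R$ we have $\Phi\bigl((w-w^{-1})\pi(qw)F\bigr)=0$ for all $F$. The series $D(z)$ is a monic polynomial in $X(z)$ over $\C$, of degree $2N+2$.
\end{lemma}
\begin{proof}
By (R2),
\begin{align*}
\Phi\bigl((X(z)-X(qw))F\bigr)\,\pi(z)=\pi(z)\,\Phi\bigl((X(z)-X(q^{-1}w))F\bigr).
\end{align*}
This is polynomial in $X(z)$ and holds for all $F$. So we may substitute $X(qw)$ for $X(z)$, which gives the first assertion.

Put $\sigma=(w-w^{-1})\pi(qw)$, and apply (R3) to $\sigma(w_1)\sigma(w_2)(w_1^n+w_2^n)$. The left-hand side vanishes. So the coefficients of $z^n$ and $z^{-n}$ in $(z-z^{-1})D(z)$ have sum zero. The second assertion follows.
\end{proof}

\noindent We call $D$ the \emph{polynomial of $P$}. We call it \emph{nonresonant} if no two distinct zeros of $D(z)$ have ratio in $q^{2\Z}$.

\begin{definition}\rm
A \emph{datum of rank $N$} is a triple $\mathcal D=(D,\alpha_{+},\alpha_{-})$. Here $D(z)$ is a monic polynomial in $X(z)$ of degree $2N+2$, and $\alpha_\pm\in\C$ satisfy $\alpha_\pm^2=D(\pm1)$. The data of rank $N$ form an affine space of dimension $2N+2$.
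\end{definition}

\noindent Fix such a $D$, and write $D(z)=d(z)d(z^{-1})$ with $d$ a polynomial. Let $\mathbb L=\C(x_1,\ldots,x_N)$. The letters $y,y'$ will range over $x_1^{\pm1},\ldots,x_N^{\pm1}$. Let $T_y$ be the automorphism of $\mathbb L$ that sends $y\mapsto q^{-2}y$ and fixes the other variables. For $y=x_i^{\pm1}$ put
\begin{align*}
b_y=\frac{d(q^{-1}y)}{(y-y^{-1})(q^{-1}y-qy^{-1})\prod_{l\neq i}\bigl(X(y)-X(x_l)\bigr)}.
\end{align*}

\begin{lemma}\label{lem:Y}
Suppose that an algebra contains $\mathbb L$, elements $c_\pm$ that commute with $\mathbb L$, and elements $Y_y$ with $Y_y\varphi=T_y(\varphi)Y_y$ for $\varphi\in\mathbb L$. Put $\pi(z)=\prod_i(X(z)-X(x_i))$. Define $\Theta(z)$ by the first equation in \eqref{eq:D}, and put
\begin{align}\label{eq:ops}
A_n=\sum_y(q^{-1}y)^nY_y+c_++(-1)^nc_-.
\end{align}
Then {\rm (R1), (R2)} hold. Moreover {\rm (R3)} holds if and only if:
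\begin{enumerate}
\item[\rm (a)] $(y'-q^{-2}y)Y_yY_{y'}+(y-q^{-2}y')Y_{y'}Y_y=0$ for $y'\neq y^{\pm1}$;
\item[\rm (b)] $Y_yY_{1/y}=b_yT_y(b_{1/y})$;
\item[\rm (c)] the elements $2\pi(\pm q)c_\pm$ commute with each other and with every $Y_y$, and their squares are $D(\pm1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The series $\mathsf g(z)$ is a scalar series times $\pi(z)$, so (R1), (R2) are immediate.

Consider (R3). The form $(z^{-1}-z)\Theta(z)F(z,z^{-1})\,dz/z$ is invariant under $z\mapsto z^{-1}$. So its residue at $0$ equals
\begin{align*}
-\sum_y\mathrm{Res}_{z=y/q}-\tfrac12\mathrm{Res}_{z=1}-\tfrac12\mathrm{Res}_{z=-1}.
\end{align*}
Thus each side of (R3) is a combination of the values of $F$ at finitely many unordered pairs. Evaluations at distinct pairs are linearly independent over $\mathbb L$, so we may compare their coefficients. Let $\epsilon=\pm1$.

The pair $\{y/q,y'/q\}$ gives (a). The term $Y_y^2$ belongs to $\{y/q,y/q^3\}$, where $w_2-q^{-2}w_1$ vanishes. For $y=x_i^{\pm1}$ and $t=y/q$, the pair $\{t,t^{-1}\}$ gives
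\begin{align*}
Y_yY_{1/y}=\frac{D(t)}{(t-t^{-1})^2(qt-q^{-1}t^{-1})(q^{-1}t-qt^{-1})}\prod_{l\neq i}\prod_{\pm}\frac{1}{X(q^{\pm1}t)-X(x_l)},
\end{align*}
which is (b). The pair $\{y/q,\epsilon\}$ gives $(q^{-2}y-\epsilon q)Y_yc_\epsilon=(y-\epsilon q^{-1})c_\epsilon Y_y$. This says that $\pi(\epsilon q)c_\epsilon$ commutes with $Y_y$. The pair $\{1,-1\}$ gives $[c_+,c_-]=0$. The pair $\{\epsilon,\epsilon\}$ gives $4\pi(\epsilon q)^2c_\epsilon^2=D(\epsilon)$.
\end{proof}

\noindent Let $\mathcal T=\mathbb L\rtimes\Z^N$ be the algebra of $q$-difference operators generated by $\mathbb L$ and the $T_y$. It is a simple domain. For a datum $\mathcal D$ put
\begin{align*}
Y_y=b_yT_y,\qquad c_\pm=\frac{\alpha_\pm}{2\pi(\pm q)}.
\end{align*}
Conditions (b), (c) are clear. Condition (a) follows from $X(a)-X(b)=(a-b)(1-a^{-1}b^{-1})$. So \eqref{eq:ops} defines a homomorphism $\Oq\to\mathcal T$. Let $P_{\mathcal D}$ be its kernel.

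\begin{lemma}\label{lem:indep}
Let $P$ be a nonzero primitive ideal. Assume that $R$ is a domain, or that $D$ is nonresonant. Then the $N$ non-leading coefficients of $\pi$ are algebraically independent.
\end{lemma}
\begin{proof}
Take a minimal prime of the Noetherian ring $\Gamma_R$, and let $\mathbb K$ be an algebraic closure of its residue field. The right $R$-module $M=\mathbb K\otimes_{\Gamma_R}R$ is nonzero, since the prime becomes nilpotent after localization. Say that $m\in M$ has \emph{type} $(y_1,\ldots,y_N)$ if $m\neq0$ and $m\pi(z)=\pi_m(z)m$, where $\pi_m(z)=\prod(X(z)-X(y_i))$. The vector $1\otimes1$ has some type.

\emph{Claim.} Let $m$ have type $(y_1,\ldots,y_N)$, and put $a=q^{-1}y_i$. Suppose that $a\neq\pm1$, $D(a)\neq0$, and $\pi_m(q^{-1}a)\neq0$. Then some vector has the same type with $y_i$ replaced by $q^{-2}y_i$.

To see this, let $\sigma$ generate the largest ideal of $\mathbb K[w^{\pm1}]$ killed by $F\mapsto m\Phi(F)$. By Lemma \ref{lem:D} it divides $(w-w^{-1})\pi_m(qw)$, so $\sigma(a^{-1})\neq0$. As in the proof of that lemma, (R3) shows that
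\begin{align*}
\frac{D(z)\,\sigma(z)\,\sigma(z^{-1})}{(z-z^{-1})\,\pi_m(qz)\,\pi_m(q^{-1}z)}
\end{align*}
is a Laurent polynomial. Hence $\sigma(a)=0$. So $m\Phi(w^n\sigma/(w-a))\neq0$ for some $n$. By (R2) this vector has the required type. The claim is proved.

Now start from the type of $1\otimes1$. Each set $q^{2\Z+1}y_i^{\pm1}$ contains at most one zero of $D$. This is clear in the nonresonant case. In the domain case no $y_i$ lies in $\C$, for otherwise we could divide $\pi$ by $X(z)-X(y_i)$ and lower $N$.

For each coset $\mathfrak c=q^{2\Z}y_i^{\pm1}$ choose a base point $e_{\mathfrak c}\in q^\Z\mathfrak c$, with $e_{\mathfrak c^{-1}}=e_{\mathfrak c}^{-1}$. If $q\mathfrak c$ contains a zero of $D$, take that zero. These requirements are compatible because $D(z)=D(z^{-1})$. They force $e_{\mathfrak c}=\pm1$ when $\mathfrak c=\mathfrak c^{-1}$. After inverting and reordering the $y_i$, we have $y_i=q^{-m_i}e_i$ with $m_1\geq\cdots\geq m_N\geq0$, where $e_i$ is the base point of $q^{2\Z}y_i$.

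Let $n_1>\cdots>n_N\geq0$. Apply the claim $n_1$ times to $y_1$, then $n_2$ times to $y_2$, and so on. Each step moves away from the base point, and does not land on any $y_l^{\pm1}$. So the hypotheses of the claim hold at each step. Thus all the types $(q^{-2n_i}y_i)_i$ occur. They are Zariski dense, and each defines a character of $\Gamma_R$.
\end{proof}

\begin{theorem}\label{thm:class}
The following hold.
\begin{enumerate}
\item[\rm (i)] The map $\mathcal D\mapsto P_{\mathcal D}$ is a bijection from the set of data of all ranks $N\geq0$ to the set of nonzero completely prime primitive ideals of $\Oq$.
\item[\rm (ii)] A nonzero primitive ideal whose polynomial $D$ is nonresonant equals $P_{\mathcal D}$ for some datum $\mathcal D=(D,\alpha_+,\alpha_-)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The ideal $P_{\mathcal D}$ is completely prime since $\mathcal T$ is a domain. It is nonzero since the image of $\Gamma$ is finitely generated. Let $\Oq/P_{\mathcal D}$ act on the finitely supported functions on a generic orbit of $q^{2\Z^N}$ in $(\C^\times)^N$. The algebra $\Gamma$ separates the points of the orbit, and no $b_y$ has a zero or pole there. So this module is irreducible. It is faithful because the orbit is Zariski dense. Hence $P_{\mathcal D}$ is primitive.

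The image of $\Gamma$ has dimension $N$, so the polynomial $\pi$ of Lemma \ref{lem:Y} has minimal degree. Thus $P_{\mathcal D}$ determines $\pi$ and $D$. It also determines
\begin{align}\label{eq:alpha}
\alpha_\pm=2\pi(\pm q)c_\pm=\Phi\bigl((1\pm w)\pi(qw)\bigr).
\end{align}
So the map in (i) is injective.

It remains to show that each $P$ as in Lemma \ref{lem:indep} has the form $P_{\mathcal D}$. By that lemma we can embed $\Gamma_R$ in $\mathbb L$ so that $\pi(z)=\prod(X(z)-X(x_i))$. Consider the right $R$-module $M=\mathbb L\otimes_{\Gamma_R}R$. Its annihilator consists of zero divisors. Since $R$ is prime Noetherian by Theorem \ref{thm:noeth}, the module $M$ is faithful.

For $\nu\in\Z^N$ let $M_\nu$ be the eigenspace of type $(q^{2\nu_i}x_i)_i$. Let $x_i$ act on $M_\nu$ from the right as $q^{2\nu_i}x_i$. On $M_\nu$ the polynomial $(w-w^{-1})\pi(qw)$ has simple roots. So by Lemma \ref{lem:D} and (R2), the $A_n$ act on $M_\nu$ in the form \eqref{eq:ops}. Here $c_\pm$ preserve $M_\nu$, and $Y_y$ changes the type by $y\mapsto q^{-2}y$. In particular $M=\bigoplus M_\nu$, and Lemma \ref{lem:Y} applies to these operators. So (a)--(c) hold.

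By (c), the elements \eqref{eq:alpha} of $R$ are central. Hence they are scalars $\alpha_\pm$, and $\mathcal D=(D,\alpha_+,\alpha_-)$ is a datum. Consider the abstract algebra generated by $\mathbb L$ and the $Y_y$, subject to $Y_y\varphi=T_y(\varphi)Y_y$ and (a), (b). It is $\Z^N$-graded, and each component has dimension at most one over $\mathbb L$. It maps onto $\mathcal T$, so it equals $\mathcal T$. Therefore $\Oq$ acts on $M$ through the homomorphism $\Oq\to\mathcal T$ attached to $\mathcal D$. As $\mathcal T$ is simple, $P=P_{\mathcal D}$.
\end{proof}

\section{Comments}

For $N=0$, Theorem \ref{thm:class} gives the one-dimensional modules. For $N=1$ the operators \eqref{eq:ops} are of Askey-Wilson type. In the notation of \cite[Section 7]{T1}, where $C$ denotes the third Askey-Wilson generator, one has $\pi(z)=X(z)+C$ and $D(\pm1)=(\alpha\pm\beta)^2$. So the calculation in \cite{T1} is the case $N=1$ of a pattern that covers all proper primitive quotients.
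\medskip

\noindent Two things are not done here. First, we assume that $q$ is transcendental, in order to reduce at $q=1$. We have not proved the results for algebraic $q$ that are not roots of unity. Second, for resonant $D$ there can be primitive ideals of $\Oq$ that are not completely prime, such as the annihilators of tridiagonal pairs. Theorems \ref{thm:noeth} and \ref{thm:alt} apply to these ideals, but we have not listed them.

\end{document}
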